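\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\proofpart}[1]{\par\medskip\centerline{\textbf{Part #1}}\nopagebreak\smallskip}

\title[Recognising Immersed Normal Surfaces]{Recognising Immersed Normal
Surfaces in Quadrilateral and Standard Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is easy to test whether a vector of normal coordinates describes an embedded
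surface in a triangulated $3$--manifold. If the surface may cross itself, one
must instead decide whether its normal discs can be glued without branch points.
This immersibility problem was known to be NP-hard. We show that it is
NEXP-complete, and so provably not in NP. We also show that no algorithm decides
whether some multiple of a given vector is immersible. Both results hold in
standard and in quadrilateral coordinates, and for a single fixed triangulation
of any closed $3$--manifold. In particular, immersed normal surfaces have no
finite set of vertex or fundamental solutions in general. The proofs in quadrilateral coordinates use
Burton's canonical extension to standard coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Normal surface theory replaces a surface in a triangulated $3$--manifold with a
vector of integers. Haken's \emph{standard coordinates} \cite{haken} count the
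triangles and quadrilaterals in which the surface meets each tetrahedron.
Tollefson's \emph{quadrilateral coordinates} \cite{tollefson} count the
quadrilaterals alone. In either system, embedded surfaces are described by
linear matching equations together with the quadrilateral constraints, which
stop two quadrilaterals from crossing.

The quadrilateral constraints are not convex, and they make optimisation over
normal coordinates difficult \cite{burtonhe}. It is therefore natural to drop
them and allow surfaces to cross themselves. One would like to work as follows:
\begin{enumerate}[(i)]
\item find a non-negative integer solution to the matching equations;
\item glue the corresponding discs together across the faces of the triangulation;
\item choose these gluings so that the surface is \emph{immersed}, with no
branch points on the edges.
\end{enumerate}
Step (ii) is always possible, but step (iii) is not. We call a vector
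\emph{immersible} if step (iii) can be carried out, and \emph{stably immersible}
if it can be carried out for some positive multiple of the vector. The second
notion is the relevant one when solutions are considered up to scale.

Immersed normal surfaces were studied by Letscher \cite{letscher} as a tool for
decision problems, and by Aitchison, Matsumoto and Rubinstein \cite{amr} in the
figure eight knot complement. Rannard \cite{rannard} and Matsumoto and Rannard
\cite{mr} investigated which classes are immersible, up to scale, in the
two-tetrahedron ideal triangulation of that manifold. For general triangulations
the strongest result we know is due to Burton, Colin de Verdi\`ere and de Mesmay
\cite{bcm}. They prove that immersibility is NP-hard, by building a
triangulation from a Boolean constraint problem, and they solve a local version
in polynomial time. Since coordinates are written in binary, a gluing is an
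exponentially large certificate. Their theorem thus leaves open whether the
problem lies in $\NP$, and whether it becomes easy once the triangulation is
fixed. For stable immersibility no general algorithm was known.

We settle all three questions. Every closed $3$--manifold has a triangulation in
which the following hold, in both coordinate systems:
\begin{itemize}
\item immersibility is $\NEXP$-complete, and so does not lie in $\NP$
(Theorem~\ref{t-main}(i));
\item stable immersibility is undecidable (Theorem~\ref{t-main}(ii));
\item the immersible vectors are not finitely generated under addition, and
the convex hull of their projective images is not a polytope
(Corollary~\ref{c-polytope}).
\end{itemize}

For quadrilateral coordinates we draw on Burton's method for converting between the two coordinate
systems \cite{burton}. He gives each quadrilateral vector a \emph{canonical}
lift to standard coordinates, from which all other lifts are obtained by adding
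vertex links, and he deals with these links one vertex at a time. For embedded
surfaces an added link is merely an extra component. For immersed surfaces its
triangles might be glued into the other components. Our central step,
Theorem~\ref{t-hard}, treats a family of canonical vectors for which the links
can still be peeled away. What remains must be a finite cover of a torus with
vertices labelled $0$ and $1$, and such covers can carry computations. The
canonical lift also gives the upper bound in quadrilateral coordinates.

One further obstacle is that normal coordinates record the frequency of every
local pattern, and a reduction cannot know the frequencies in a computation
that it has not run. We hide them by adding decoy components, in the spirit of
masking in cryptography \cite{isw}. The tilings that we use draw on known
ideas: undecidability of periodic tiling \cite{gk}, $\NEXP$-hardness with a
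fixed tile set \cite{gi}, and an aperiodic background that forces grid lines
\cite{jv}. Pinning an integer by a convexity inequality between densities is
reminiscent of Hatami and Norine \cite{hn}.

Section~\ref{s-normal} gives the definitions, and Section~\ref{s-canonical}
uses canonical vectors to prove the upper bounds. Sections~\ref{s-easy}
and~\ref{s-hard} convert labelled covers into immersed surfaces and back again.
Section~\ref{s-encode} encodes computations in labelled covers, and
Section~\ref{s-main} draws the conclusions. An appendix collects the notation.

\section{Immersed Normal Surfaces} \label{s-normal}

Throughout, $\tri$ is a closed $3$--manifold obtained from $n$ tetrahedra by
identifying their faces in pairs. Our upper bounds hold for all such
triangulations. The triangulations that we construct are simplicial complexes.

\begin{defn}[Normal Disc]
A \emph{normal disc} in a tetrahedron is either a \emph{triangle about a vertex},
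which separates that vertex from the other three, or a \emph{quadrilateral},
which separates two vertices from the other two. There are four triangle types
and three quadrilateral types. Each side of a disc lies in a face, where it
\emph{cuts off} one vertex.
\end{defn}

The four sides of a quadrilateral cut off four different vertices. Given a face
of a tetrahedron and a vertex of that face, exactly one triangle type and one
quadrilateral type have a side in the face that cuts off the vertex.

\begin{defn}[Immersed Normal Surface]
Take a finite collection of normal discs of any types. In each face of $\tri$,
and for each corner of that face, pair the sides that cut off this corner in one
adjacent tetrahedron with those in the other. Gluing paired sides gives a closed
surface $F$, possibly disconnected, with a map to $\tri$.

Each vertex of $F$ lies over an edge of $\tri$, and the discs around it wind
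some number $k\geq1$ of times about that edge. It is a \emph{branch point} if
$k>1$. We call $F$ an \emph{immersed normal surface} if it has no branch points.
\end{defn}

\begin{defn}[Immersible Vector]
The vector $\bv(F)\in\Z^{7n}$ counts the discs of each type in $F$, and
$\bq(F)\in\Z^{3n}$ is its quadrilateral part. A vector in either space is
\emph{immersible} if it arises in this way from an immersed normal surface. It
is \emph{stably immersible} if some positive integer multiple is immersible.
\end{defn}

A pairing of sides exists precisely when the \emph{matching equations} hold.
These have the form $t+q=t'+q'$, where $t,t'$ count triangles of adjacent types
about a vertex and $q,q'$ count quadrilaterals. We call a non-negative integer
vector in $\Z^{7n}$ that satisfies them a \emph{solution}. The \emph{vertex
link} $\ell(V)$ is the sphere formed from one triangle of each type about the
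vertex $V$, and we use the same symbol for its vector. We write $|\cdot|$ for
the sum of the entries of a non-negative vector.

\begin{lemma} \label{l-basic}
\begin{enumerate}[(i)]
\item A connected immersed normal surface without quadrilaterals is a vertex link.
\item There is a linear function $\chi$ whose value at $\bv(F)$ is the Euler
characteristic of $F$, for every immersed normal surface $F$. It satisfies
$|\chi(\bv)|\leq3|\bv|$ for all solutions $\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
A surface as in (i) is a connected covering space of some $\ell(V)$, which is
simply connected. For (ii), let each disc contribute $1$, each of its sides
$-\frac12$, and each of its corners $1/d$, where $d$ is the degree of the edge
on which the corner lies. The corners count the vertices of $F$ correctly
because there are no branch points.
\end{proof}

\section{Canonical Vectors} \label{s-canonical}

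A quadrilateral vector says nothing about the number of vertex links, so it is
not immediately clear that its immersibility is decidable. We resolve this with
Burton's canonical extension \cite[Section~3]{burton}. He works under the
quadrilateral constraints, but the argument below, which is his, does not need
them.

\begin{defn}[Canonical Solution]
A solution is \emph{canonical} if, for each vertex $V$ of $\tri$, some triangle
type about $V$ has coordinate zero.
\end{defn}

\begin{lemma} \label{l-extension}
Let $\bq$ be the quadrilateral part of some solution. Then exactly one canonical
solution $\varepsilon(\bq)$ has quadrilateral part $\bq$. Its entries are at
most $4n|\bq|$, and every solution with quadrilateral part $\bq$ has the form
\[ \varepsilon(\bq)+\sum_V\lambda_V\,\ell(V) \]
for integers $\lambda_V\geq0$.
\end{lemma}

\begin{proof}
The matching equations express the difference between two adjacent triangle
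coordinates in terms of $\bq$. Since $\ell(V)$ is connected, the triangle
coordinates about $V$ are determined up to a common additive constant.
Subtracting their minimum at each vertex gives $\varepsilon(\bq)$. Each triangle
type is reached from one with coordinate zero in at most $4n$ steps, and each
step changes the coordinate by at most $|\bq|$.
\end{proof}

\begin{lemma} \label{l-upper}
In both coordinate systems immersibility lies in $\NEXP$, and stable
immersibility is recursively enumerable. This holds even if $\tri$ is part of
the input.
\end{lemma}

\begin{proof}
In standard coordinates we guess the pairings and check each vertex of the
resulting surface. This takes time polynomial in $n$ and the number of discs.

Suppose that $\bq=\bq(F)$ for an immersed normal surface $F$. By
Lemma~\ref{l-basic}(i) we may discard vertex links until every component
contains a quadrilateral. Then $F$ has at most $|\bq|$ components, and with
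$\lambda_V$ as in Lemma~\ref{l-extension},
\[ \chi(\varepsilon(\bq))+2\sum_V\lambda_V=\chi(\bv(F))\leq2|\bq|. \]
Hence $\sum\lambda_V=O(n^2|\bq|)$, and $F$ has $O(n^3|\bq|)$ discs. So we can
guess $F$ in this case too. For stable immersibility, try each multiple in turn.
\end{proof}

\section{The Easy Direction: Covers to Surfaces} \label{s-easy}

We now build a triangulation around a torus, in which a surface can record bits
by passing above or below the vertices of the torus. In this section and the
next, $\Sigma$ is any simplicial triangulation of the torus.

\begin{defn}[Census] \label{d-census}
A \emph{pattern} on a simplex is a labelling $p$ of its vertices by $0$ and $1$.
We write $\bar p$ for the complementary pattern. A \emph{census} $w$ assigns an
integer $w_\Delta(p)\geq0$ to each pattern $p$ on each triangle $\Delta$ of
$\Sigma$. We require that any two triangles with a common edge give the same
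total to each pattern on that edge.

The census is \emph{reduced} if $\min\{w_\Delta(p),w_\Delta(\bar p)\}=0$ for
every $\Delta$ and every non-constant $p$. It is \emph{realisable} if some
finite cover of $\Sigma$, not necessarily connected, has a labelling of its
vertices in which each $\Delta$ has exactly $w_\Delta(p)$ lifts with pattern $p$.
\end{defn}

\begin{defn}[Slab] \label{d-slab}
The \emph{slab} is $\Sigma\times[-1,1]$, triangulated as follows. Identify
$\Sigma$ with $\Sigma\times\{0\}$, and for each simplex $\sigma$ let
$\sigma^\pm$ be the barycentre of $\sigma\times\{\pm1\}$. In order of increasing
dimension, triangulate $\sigma\times[0,1]$ as the cone from $\sigma^+$ over
$\sigma\cup(\partial\sigma\times[0,1])$. Triangulate the lower half
symmetrically. We speak of \emph{top}, \emph{middle} and \emph{bottom} vertices.
\end{defn}

For a triangle $\Delta$, an edge $e$ and a vertex $x$ of $\Sigma$, we call
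$\Delta\times[-1,1]$ a \emph{prism}, $e\times[-1,1]$ a \emph{wall}, and
$x\times[-1,1]$ a \emph{post}. Writing $*$ for the join, the upper half of the
prism over $\Delta$ consists of ten tetrahedra:
\begin{itemize}
\item one \emph{central} tetrahedron $\Delta*\Delta^+$;
\item three \emph{side} tetrahedra $e*e^+*\Delta^+$, for $e\subset\Delta$;
\item six \emph{corner} tetrahedra $x*x^+*e^+*\Delta^+$, for $x\in e\subset\Delta$.
\end{itemize}

Given a closed $3$--manifold $M$, embed the slab in a ball in $M$ as a
neighbourhood of a standard torus. Extend its triangulation to a simplicial
triangulation $\tri$ of $M$ that has the slab as a subcomplex
\cite{armstrong}. We call an edge of $\tri$ \emph{outer} if neither endpoint is
a middle vertex. All edges of a tetrahedron outside the slab are outer.

\begin{defn}[Sheet] \label{d-sheet}
Let $p$ be a pattern on $\Delta$. In the prism over $\Delta$, label the middle
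vertices by $p$, the top vertices by $1$ and the bottom vertices by $0$. Each
tetrahedron in which both labels occur has one normal disc that separates the
labels. The union of these discs is the \emph{sheet} $S_\Delta(p)$. Its parts
in the upper and lower halves are $S^+_\Delta(p)$ and $S^-_\Delta(p)$.

For a census $w$, let $\bv(w)$ count the discs in the collection that contains
$w_\Delta(p)$ copies of each sheet $S_\Delta(p)$. Let $\bq(w)$ be its
quadrilateral part.
\end{defn}

A sheet is a disc that misses all outer edges. It meets the post over each
vertex $x$ of $\Delta$ once: above $x$ if $p(x)=0$, and below $x$ if $p(x)=1$.
It meets each of the three walls in a path that joins the two posts of that
wall. This path depends only on the pattern on the corresponding edge, so
$\bv(w)$ is a solution.

\begin{lemma} \label{l-census}
The vector $\bq(w)$ determines the census $w$. If $w$ is reduced then
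$\bv(w)=\varepsilon(\bq(w))$.
\end{lemma}

\begin{proof}
The three quadrilateral coordinates in the upper central tetrahedron over
$\Delta$ are the numbers $w_\Delta(p)$ for the patterns with exactly two zeros.
Those in the lower central tetrahedron give the patterns with exactly two ones.
In the upper side tetrahedron over $e$, the quadrilaterals that separate $e$
from the top vertices count the patterns that vanish on $e$. This gives
$w_\Delta(000)$, and $w_\Delta(111)$ is found symmetrically.

It remains to show that $\bv(w)$ is canonical. Any vertex that is not a middle
vertex lies on an outer edge, and the triangle types that meet this edge have
coordinate zero. For a middle vertex $x\in\Delta$, let $p$ be the pattern whose
only zero is at $x$. The triangles about $x$ in the two central tetrahedra have
coordinates $w_\Delta(p)$ and $w_\Delta(\bar p)$, and one of these is zero.
\end{proof}

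\begin{lemma} \label{l-easy}
If $w$ is realisable then $\bv(w)$ is immersible.
\end{lemma}

\begin{proof}
Let $\widetilde\Sigma$ be a labelled cover that realises $w$. In the slab over
$\widetilde\Sigma$, place in each prism the sheet given by its pattern. These
sheets form a closed embedded normal surface. Projecting to the slab over
$\Sigma$ is a covering map, so it creates no branch points. The resulting
immersed normal surface has vector $\bv(w)$.
\end{proof}

\section{The Hard Direction: Surfaces to Covers} \label{s-hard}

For the converse we must rule out every other way of gluing the discs. Since we
work in quadrilateral coordinates, we must also allow the triangles of any
number of vertex links to be added to $\bv(w)$.

\begin{theorem} \label{t-hard}
For a reduced census $w$, the following are equivalent:
\begin{enumerate}[(a)]
\item $w$ is realisable;
\item $\bv(w)$ is immersible;
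\item $\bq(w)$ is immersible.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{l-easy} shows that (a) implies (b), and clearly (b) implies (c). So
let $F$ be an immersed normal surface with $\bq(F)=\bq(w)$. By
Lemmata~\ref{l-extension} and~\ref{l-census}, $\bv(F)$ is $\bv(w)$ plus a sum of
vertex links. We show that these links are components of $F$, and that the rest
of $F$ realises $w$.

\medskip\noindent\textbf{Road map:}
\begin{enumerate}[I.]
\item Remove the links of all vertices other than middle vertices.
\item Describe $F$ in each half of a prism.
\item Remove the links of the middle vertices.
\item Recognise what remains as a labelled cover.
\end{enumerate}

\proofpart{I}

No quadrilateral of $F$ meets an outer edge, since $\bq(F)=\bq(w)$. Suppose that
a disc $D$ of $F$ meets an outer edge. Then $D$ is a triangle about an endpoint
$V$ of that edge. We claim that $D$ lies in a component $\ell(V)$.

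Regard $\ell(V)$ as a simplicial sphere whose vertices correspond to the edges
of $\tri$ at $V$. If $V=\sigma^\pm$, the edges at $V$ that are not outer are
those that run to the vertices of $\sigma$. They span a closed simplex $s$ of
$\ell(V)$. For any other $V$ we take $s=\emptyset$.

An edge of $\ell(V)$ that is not contained in $s$ has an endpoint on an outer
edge of $\tri$. Over such an edge, a triangle about $V$ can only be glued to
another triangle about $V$. As $F$ has no branch points, its triangles about $V$
therefore form a covering space over $\ell(V)\setminus s$. This set is simply
connected, so $D$ lies in a single copy $C$ of it. If $s$ is empty or a vertex,
every side of every triangle of $C$ is glued within $C$, and the claim follows.

Otherwise let $u$ be a vertex of $s$, and consider the chain of triangles of $C$
around $u$. If $s$ is an edge, this chain already winds once about the
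corresponding edge of $\tri$. Its two ends must be glued together, which closes
up the link. If $s$ is a triangle, the chain misses just one tetrahedron, and so
a single disc is glued to both of its ends. This disc has two sides that cut off
$V$, so it is a triangle about $V$. Applying this at all three vertices of $s$
shows that the same triangle is glued to all three free sides of $C$. Again the
link closes up.

We discard all such components. Now $F$ lies in the slab and misses the outer
edges.

\proofpart{II}

A disc in the upper half of the slab has all the top vertices of its tetrahedron
on one side. Label the vertices on that side $1$ and the others $0$. If two such
discs are glued along a face, their labels agree on that face, because it
contains a top vertex.

Consider the upper half of the prism over $\Delta$. Its interior edges are the
three edges $x*\Delta^+$. Each is surrounded by five tetrahedra: the central
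one, two side tetrahedra and two corner tetrahedra. Every disc here separates
some $x$ from $\Delta^+$, and so has a corner on an interior edge. Exactly five
discs of $F$ meet at that corner, and one of them is central.

Now take a central disc, and let $p$ be its pattern on $\Delta$. Form the union
of the five discs around each of its corners on the edges $x*\Delta^+$ with
$p(x)=0$. If both ends of an edge $e$ have label $0$, then both corners use the
same disc in the side tetrahedron over $e$, namely the one glued to the central
disc. So this union is a copy of $S^+_\Delta(p)$. Any of its sides that lies in
an interior face of the half-prism ends at one of these corners, and is thus
glued within the union.

Hence $F$ meets the upper half of the prism in disjoint copies of surfaces
$S^+_\Delta(p)$. By symmetry it meets the lower half in disjoint copies of
surfaces $S^-_\Delta(p)$.

\proofpart{III}

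If $p$ is constant, then whichever of $S^\pm_\Delta(p)$ is non-empty is a whole
sheet. If not, a copy of $S^+_\Delta(p)$ has one side in $\Delta$. There it is
glued to a copy of either $S^-_\Delta(p)$ or $S^-_\Delta(\bar p)$. The first
case gives a sheet.

In the second case, suppose that $p$ has two zeros. Then both central discs are
quadrilaterals, and their coordinates in $\bq(w)$ are $w_\Delta(p)$ and
$w_\Delta(\bar p)$. This is impossible because $w$ is reduced. So $p$ has a
single zero, at $x$ say, and the two halves together consist of ten triangles
about $x$. We call this a \emph{fold at $x$}. It meets the two walls at $x$ in
paths that have both ends on the post over $x$, and it misses the third wall.

Thus $F$ meets each prism in sheets and folds. Since there are no branch points,
two consecutive sides of a path in a wall are glued to consecutive sides of a
single path in the neighbouring prism. The pieces are therefore glued along
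whole paths. Comparing the ends of these paths, we see that a fold at $x$ can
only be glued to folds at $x$. A component that contains a fold consequently has
no quadrilaterals, and is a vertex link by Lemma~\ref{l-basic}(i). We discard
these components as well.

\proofpart{IV}

Now $F$ consists of sheets glued along paths in the walls. Treat each sheet as a
triangle whose vertices lie on the posts, and map it to the triangle of $\Sigma$
beneath it. This map is a local homeomorphism across the edges. It is also one
at the vertices, since $F$ has no branch points on the posts. So $F$ is a finite
cover of $\Sigma$.

Label a vertex of this cover $0$ if it lies above $\Sigma$ and $1$ if it lies
below. Then each copy of $S_\Delta(p)$ has pattern $p$. The census $w'$ of this
labelled cover satisfies $\bq(w')=\bq(F)=\bq(w)$, and so $w'=w$ by
Lemma~\ref{l-census}.
\end{proof}

\section{Encoding Computations} \label{s-encode}

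It remains to show that realisability of reduced censuses is hard. We first
encode a computation as a tiling problem in which just three counts are
prescribed. We then turn those three counts into a full census.

\subsection{Tilings with Prescribed Counts}

A \emph{tile set} is a finite set of quadruples of colours, one colour for each
side of a unit square. A \emph{finite tiling} is a finite cover of $\R^2/\Z^2$,
not necessarily connected, with a colour on each edge of its square grid, such
that each square (or \emph{cell}) shows a tile. Each component lifts to a doubly
periodic tiling of the plane. We use Berger's theorem that some tile set tiles
the plane but has no doubly periodic tiling \cite{berger}.

By a \emph{machine} we mean a non-deterministic Turing machine with one tape,
infinite to the right. It receives an integer $m\geq1$ as the tape
$10^{m-1}10^{m-1}\cdots$, with its head on the first square. This convention is
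harmless. The machine can measure the first gap, convert it to binary in time
polynomial in $m$, and regard the rest of the tape as blank.

\begin{lemma} \label{l-tiles}
For each machine $\mach$ there is a tile set, with distinguished subsets of
\emph{line tiles} and \emph{corner tiles}, that has the following properties
for all $m,k\geq1$.
\begin{enumerate}[(i)]
\item If a finite tiling has $km^2$ cells, at least $km$ line tiles and at most
$k$ corner tiles, then $\mach$ accepts $m$.
\item If $\mach$ accepts $m$ within $t$ steps, and $L>t$ is a multiple of $m$,
then the $L\times L$ torus has a tiling with exactly $L^2/m$ line tiles and
$L^2/m^2$ corner tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe configurations of symbols on $\Z^2$ that obey finitely many local
rules. The usual recoding by overlapping blocks turns these into tilings. It
preserves periods, and the tile in a cell determines the symbol there.

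A \emph{ruler} gives each cell one of the letters $\la,\ld,\lb$ and may also
\emph{mark} it, subject to these rules:
\begin{itemize}
\item marks are constant along columns;
\item a cell has letter $\ld$ if and only if its north-east neighbour does;
\item two neighbours in a row read $\la\la$, $\la\ld$, $\ld\lb$ or $\lb\lb$ if
the right one is unmarked; if it is marked, then the left letter is $\ld$ or
$\lb$ and the right letter is $\la$ or $\ld$.
\end{itemize}
In the \emph{standard ruler of side $m$}, the cell $(i,j)$ is marked when
$m\mid i$. Its letter is $\la$, $\ld$ or $\lb$ according as $i\bmod m$ is less
than, equal to or greater than $j\bmod m$.

We claim that a doubly periodic ruler is either a translate of a standard ruler,
or has no marks and no letter $\ld$. If there are no marks then a row contains
at most one $\ld$, and hence none by periodicity. Otherwise the marked columns
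divide the plane into strips, each beginning with a marked column. Each row of a
strip reads $\la\cdots\la\,\ld\,\lb\cdots\lb$ and has exactly one $\ld$. This
letter moves one step east per row. So it leaves a strip precisely when the
$\ld$ from the previous strip arrives. In a strip of width $m$ this happens once
every $m$ rows. All strips therefore have the same width and phase, which proves
the claim.

Our configurations have four layers.
\begin{enumerate}[1.]
\item The first layer is a ruler. Line tiles are those marked in this layer, and
corner tiles are the line tiles with letter $\ld$ in this layer.
\item The second layer is a ruler whose marked columns are also marked in the
first.
\item The third layer holds tiles from Berger's set. Neighbouring tiles must
match, unless one of the two cells is marked or has letter $\ld$ in the second
layer.
\item The fourth layer holds a bit that is constant along rows. In a cell marked
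in the second layer, this bit is $1$ exactly when the second layer has letter
$\ld$. The rows with bit $1$ and the columns marked in the second layer cut the
plane into blocks. Each block also holds a computation table for $\mach$, with
the usual local rules. Its bottom row is the initial configuration, whose tape
is given by the marks of the first layer. Each further row follows from the one
below, with an accepting configuration simply repeated. The head may not leave
the block, and in the top row its state must be accepting.
\end{enumerate}

Consider a doubly periodic configuration. If the second layer had no marks, the
third would be a periodic tiling by Berger's set. So the second layer is a
standard ruler up to translation, and hence so is the first, with side $m'$ say.
The blocks are then finite squares, and each shows that $\mach$ accepts $m'$.

To prove (i), suppose that the components of the tiling have $N_1,N_2,\ldots$
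cells, and that their first layers have sides $m_1,m_2,\ldots$. The $i$th
component has $N_i/m_i$ line tiles and $N_i/m_i^2$ corner tiles. Therefore
\[ \sum_iN_i\left(\frac1{m_i}-\frac1m\right)^2
   \leq k-\frac2m\cdot km+\frac{km^2}{m^2}=0. \]
Every $m_i$ equals $m$, and so $\mach$ accepts $m$.

To prove (ii), use the standard rulers of sides $m$ and $L$, and write the same
accepting computation in every block. The cells that are not exempt from the
rule of the third layer form disjoint bounded parallelograms. The group $L\Z^2$
permutes these simply transitively. Fill one of them with a patch from a tiling
of the plane by Berger's set, copy it to the others, and put one fixed tile in
all exempt cells. The configuration is $L\Z^2$--periodic and has the stated counts.
\end{proof}

\subsection{Hiding the Other Counts}

A census must give the frequency of every pattern on every triangle. The next
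lemma arranges that these frequencies depend on three numbers only.

\begin{lemma} \label{l-hide}
Fix a tile set with distinguished line tiles and corner tiles. There is a
simplicial triangulation $\Sigma$ of the torus with the following property. For
each integer triple $\nu=(\nu_0,\nu_1,\nu_2)$ with $\nu_0$ even and
$0\leq\nu_1,\nu_2\leq\nu_0$ there is a reduced census $w^\nu$, depending
linearly on $\nu$, such that:
\begin{enumerate}[(i)]
\item if $w^\nu$ is realisable, then some finite tiling has $\nu_0$ cells, at
least $\nu_1$ line tiles, and at least $\nu_2$ tiles that are not corner tiles;
\item if $L$ is even, and the $L\times L$ torus has a tiling with exactly $a_1$
line tiles and $a_2$ non-corner tiles, then $w^\nu$ is realisable for
$\nu=(2L^2,2a_1,2a_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\{0,1\}^\beta$ for a large enough $\beta$. Give each colour its own
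pair of complementary words in $\Gamma$, either of which \emph{encodes} it.
Define Boolean functions $g_0,g_1,g_2$ on $\Gamma^4$, which equal $1$ when their
argument encodes respectively a tile, a line tile, and a non-corner tile. Put
$G=|\Gamma|^4$ and $G_j=|g_j^{-1}(1)|$. We may assume that each $G_j\geq1$, by
adding a non-corner line tile with four distinct new colours, which can never
be used.

\medskip\noindent\emph{The gadgets.}
We draw a circuit as a planar simplicial complex whose vertices are Boolean
variables. An edge may copy or negate a variable. A triangle is a gate in which
one vertex is the conjunction of the other two. There is a planar circuit that
crosses two wires \cite{mccoll}. So any Boolean function can be computed by such
a complex in a disc, with inputs and outputs on the boundary in any prescribed
order. The inputs determine every other variable.

View the torus as a square with opposite sides identified, and call the image of
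its boundary the \emph{frame}. We embed in the torus a simplicial complex $K$
made from the following gadgets, which meet only at vertices.
\begin{itemize}
\item The frame is made of copying edges. We call the variable that they carry $r$.
\item Each of the two circles of the frame is interrupted by $\beta$
\emph{crossings}. Each is a circuit that passes $r$ along the frame and passes
one \emph{colour bit} across it. Each side of the square thus carries a word in
$\Gamma$.
\item The \emph{main circuit} lies inside the square. Its inputs are the
$4\beta$ colour terminals of the crossings, and its outputs are $g_0,g_1,g_2$.
\item For $j=0,1,2$, a path of two edges runs from a vertex of the frame,
through a new vertex $f_j$, to the output $g_j$. These three paths run side by
side and cross nothing.
\end{itemize}

\noindent\emph{The census.}
Give weights to the states of the gadgets as follows. All states not listed have
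weight zero.
\[
\begin{array}{l|l|l}
\textit{Gadget} & \textit{State} & \textit{Weight} \\ \hline
\text{frame edge} & r=1 & \nu_0 \\
 & r=0 & (G-1)\nu_0 \\ \hline
\text{crossing} & r=1,\ \text{each value of the colour bit} & \nu_0/2 \\
 & r=0,\ \text{each value of the colour bit} & (G-1)\nu_0/2 \\ \hline
\text{main circuit} & \text{each input in }\Gamma^4 & \nu_0 \\ \hline
\text{edge }(f_j,r) & (1,1) & \nu_j \\
 & (0,1) & \nu_0-\nu_j \\
 & (0,0) & (G-1)\nu_0 \\ \hline
\text{edge }(f_j,g_j) & (1,1) & \nu_j \\
 & (0,1) & G_j\nu_0-\nu_j \\
 & (0,0) & (G-G_j)\nu_0
\end{array}
\]
Summing over states gives a weight for each pattern on each simplex of a gadget.
These weights agree where gadgets meet. Indeed, every gadget has total weight
$G\nu_0$. Wherever they occur, the variables $r$, $f_j$, $g_j$ and the colour
bits take the value $1$ with weights $\nu_0$, $\nu_j$, $G_j\nu_0$ and $G\nu_0/2$
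respectively.

Extend $K$ to a simplicial triangulation $\Sigma$ in which $K$ is a full
subcomplex, by lining each complementary region with a collar of new vertices
and triangulating the rest. Each triangle of $\Sigma$ meets $K$ in a single
simplex or not at all. Give it the weights of that simplex, with every new
vertex labelled $0$. A triangle that misses $K$ has pattern $000$ with weight
$G\nu_0$. This defines a census $w^\nu$ that is linear in $\nu$.

The census is reduced. On a triangle with a new vertex, all patterns of positive
weight vanish at that vertex. Every other triangle is a gate, where only $000$,
$010$, $100$ and $111$ can have positive weight.

\medskip\noindent\emph{Proof of (i).}
Take a labelled cover that realises $w^\nu$, and divide it into cells along the
lifts of the frame. Patterns of weight zero do not occur. So every lift of a
circuit computes correctly, and in every cell $f_j\leq r$ and $f_j\leq g_j$.

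The preimage of the frame in each component is connected, so $r$ is constant on
components. Call a component \emph{real} if $r=1$ on it. The real components
have $\nu_0$ cells in total. Exactly $\nu_j$ cells have $f_j=1$, and these are
real and have $g_j=1$. Taking $j=0$, every real cell encodes a tile.
Neighbouring cells read the same word on their common side, so the real
components form a finite tiling. Taking $j=1,2$ gives the required counts.

\medskip\noindent\emph{Proof of (ii).}
Encode the given tiling by words in $\Gamma$, and take a second copy with every
bit complemented. These two tori form a cover $Z$ with $\nu_0=2L^2$ cells. Each
colour bit is $1$ in exactly half of its lifts to $Z$.

For each $s=(s_1,s_2,s_3,s_4)\in\Gamma^4$ form a copy $Z_s$ of $Z$, altered as
follows. Add $s_1$ or $s_2$, modulo $2$, to the word on each vertical edge,
according as its horizontal coordinate is even or odd. Add $s_3$ or $s_4$ to the
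word on each horizontal edge, according as its vertical coordinate is even or
odd. This is well defined because $L$ is even. Set $r=1$ on $Z_0$, and $r=0$ on
the other copies, which are the decoys. Set $f_j=rg_j$ in every cell, evaluate
the circuits, and label all new vertices $0$.

The four sides of a cell receive $s_1,s_2,s_3,s_4$ in some order. So the $G$
copies of any one cell of $Z$ show each element of $\Gamma^4$ exactly once, and
the main circuit has the weights in the table. In each $Z_s$ every colour bit is
still $1$ in half of its lifts, so the crossings have the right weights also.
Finally, $r=1$ in $\nu_0$ cells, $g_j=1$ in $G_j\nu_0$ cells, and $f_j=1$ in
$\nu_j$ cells. These counts give the remaining rows of the table. Hence the
union of the $Z_s$ realises $w^\nu$.
\end{proof}

\section{Measuring Complexity} \label{s-main}

We can now combine the conversions of Sections~\ref{s-easy} and~\ref{s-hard}
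with the encoding of Section~\ref{s-encode}. All integers in the input are
written in binary, and completeness refers to polynomial-time many-one
reductions.

\begin{theorem} \label{t-main}
Every closed $3$--manifold has a simplicial triangulation $\tri$ for which the
following hold, in both standard and quadrilateral coordinates.
\begin{enumerate}[(i)]
\item Deciding whether a given vector is immersible in $\tri$ is
$\NEXP$-complete. In particular, this problem does not lie in $\NP$.
\item Deciding whether a given vector is stably immersible in $\tri$ is complete
for the recursively enumerable sets. In particular, this problem is undecidable.
\end{enumerate}
Both problems have the same complexity when the triangulation is part of the input.
\end{theorem}

\begin{proof}
The upper bounds are given by Lemma~\ref{l-upper}.

By padding, there is an $\NEXP$-complete set $A$ of positive integers that is
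accepted in non-deterministic time polynomial in the integer itself. Let $B$ be
a complete recursively enumerable set of positive integers. Choose a machine
$\mach$ that accepts exactly
\[ \{2x : x\in A\}\cup\{2x+1 : x\in B\}, \]
and that accepts each even member $m$ of this set within $cm^c$ steps, for some
fixed integer $c\geq1$.

Apply Lemma~\ref{l-tiles} to $\mach$, and Lemma~\ref{l-hide} to the resulting
tile set. Let $\tri$ be a triangulation of the given manifold that contains the
slab over $\Sigma$. Write $w(m)$ for the census $w^\nu$ with
$\nu=2(m^2,m,m^2-1)$. The two lemmata give:
\begin{itemize}
\item if $k\,w(m)$ is realisable for some $k\geq1$, then $\mach$ accepts $m$;
\item if $\mach$ accepts $m$ within $t$ steps, and $L>t$ is an even multiple of
$m$, then $(L/m)^2\,w(m)$ is realisable.
\end{itemize}
Each census $k\,w(m)$ is reduced. By Theorem~\ref{t-hard}, it is realisable if
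and only if $k\,\bv(w(m))$ is immersible, and if and only if $k\,\bq(w(m))$ is
immersible.

For (i), given $x$, put $m=2x$ and $L=2cm^{c+1}$. Then $x\in A$ if and only if
$(L/m)^2\,\bv(w(m))$ is immersible, and likewise for $\bq$. The coordinates are
fixed polynomials in $x$, so they can be computed in time polynomial in
$\log x$. This proves $\NEXP$-hardness. Membership in $\NP$ would give
$\NP=\NEXP$, contrary to the non-deterministic time hierarchy theorem \cite{sfm}.

For (ii), we have $x\in B$ if and only if $\bv(w(2x+1))$ is stably immersible,
and likewise for $\bq$.
\end{proof}

For embedded surfaces, every normal vector is a sum of members of one finite
list, and the projective solution space has finitely many vertices. Most normal
surface algorithms rest on these two facts. Neither has an analogue for immersed
surfaces. Recall that the \emph{projective image} of a non-zero vector
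$\mathbf{x}$ is $\mathbf{x}/|\mathbf{x}|$.

\begin{corollary} \label{c-polytope}
In the triangulation of Theorem~\ref{t-main}, and in either coordinate system:
\begin{enumerate}[(i)]
\item the convex hull $P$ of the projective images of the non-zero immersible
vectors is not a polytope;
\item the immersible vectors are not finitely generated under addition;
\item no computable function of a stably immersible vector bounds the smallest
positive multiplier that makes it immersible.
\end{enumerate}
\end{corollary}

\begin{proof}
Sums of immersible vectors are immersible, by taking disjoint unions of
surfaces. By Carath\'eodory's theorem, a rational point of $P$ is a convex
combination of affinely independent projective images, and the coefficients are
then rational. Clearing denominators shows that a non-zero, non-negative integer
vector is stably immersible if and only if its projective image lies in $P$.

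If $P$ were a polytope, its vertices would be projective images and hence
rational. Membership of $P$ would then be decidable, contrary to
Theorem~\ref{t-main}(ii). This proves (i), and (ii) follows because a finite
generating set would make $P$ a polytope. Finally, a bound as in (iii) would
reduce stable immersibility to finitely many applications of
Lemma~\ref{l-upper}.
\end{proof}

We close by noting the limits of the construction. The triangulation has many
vertices, and the surfaces that carry the computation are tori inside a ball.
Our results therefore do not cover minimal or one-vertex triangulations, or
surfaces that are required to be $\pi_1$--injective. Corollary~\ref{c-polytope}
concerns $P$ itself, and we make no claim about its closure.

\section*{Appendix: Notation}

\begin{center}
\begin{tabular}{l|l|l}
\emph{Symbol} & \emph{Meaning} & \emph{Introduced in} \\ \hline
$\bv(F)$, $\bq(F)$ & Standard and quadrilateral vectors & Section~\ref{s-normal} \\
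$\ell(V)$ & Vertex link & Section~\ref{s-normal} \\
$\varepsilon(\bq)$ & Canonical extension & Lemma~\ref{l-extension} \\
$w_\Delta(p)$ & Census entry for the pattern $p$ on $\Delta$ & Definition~\ref{d-census} \\
$\sigma^\pm$ & Top and bottom vertices of the slab & Definition~\ref{d-slab} \\
$S_\Delta(p)$, $S^\pm_\Delta(p)$ & A sheet and its two halves & Definition~\ref{d-sheet} \\
$\bv(w)$, $\bq(w)$ & Vectors of a census & Definition~\ref{d-sheet} \\
$w^\nu$ & Census built from three tile counts & Lemma~\ref{l-hide}
\end{tabular}
\end{center}

\end{document}
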